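\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\zcl}{\operatorname{zcl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Zero-divisor cup-length of oriented Grassmann manifolds]{Zero-divisor cup-length of oriented Grassmann manifolds without Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W_n$ be the subalgebra generated by the Stiefel--Whitney classes of the canonical bundle in the mod $2$ cohomology of the Grassmann manifold $\widetilde G_{n,3}$ of oriented $3$-planes in $\mathbb R^n$. Colovi\'c, Prvulovi\'c and Radovanovi\'c determined the zero-divisor cup-length $\zcl(W_n)$ by means of Gr\"obner bases. We give a short, self-contained proof of their theorem. It rests on an explicit description of the dual space of $W_n$, which reduces the problem to the parity of a sum with at most two terms. We also show that $\zcl_{\mathbb Z_2}(\widetilde G_{n,3})=1+\zcl(W_n)$ for all $n\ge15$, as they conjectured.
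\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\mathrm{TC}(X)$ of a path connected space $X$ counts how many open sets are needed to cover $X\times X$, if on each of them a path from $x$ to $y$ is to be chosen continuously in $(x,y)$. The usual way to estimate it from below is cohomological. Call an element of $A\otimes A$ a \emph{zero-divisor} of the graded algebra $A$ if multiplication $A\otimes A\to A$ sends it to zero, and let the \emph{zero-divisor cup-length} $\zcl(A)$ be the greatest length of a nonzero product of zero-divisors of positive degree. With the notation $\zcl_R(X)=\zcl(H^*(X;R))$, Farber \cite[Theorem 7]{Farber} showed that
\begin{equation}\label{farber}
\mathrm{TC}(X)\ge1+\zcl_R(X)\quad\mbox{for every field }R.
\end{equation}

For the Grassmann manifolds $G_{n,k}$ of $k$-planes in $\mathbb R^n$ this bound was investigated by Pave\v si\'c \cite{Pavesic} and Radovanovi\'c \cite{Radovanovic}. For the manifolds $\widetilde G_{n,k}$ of oriented $k$-planes, Ramani \cite{Ramani} dealt with rational coefficients, and mod $2$ estimates for $k=4$ appear in \cite{JOPS}. The case $k=3$ is the subject of the paper \cite{CPR} by Colovi\'c, Prvulovi\'c and Radovanovi\'c. Their main theorem gives $\zcl(W_n)$ for all $n\ge15$, where $W_n\subset H^*(\widetilde G_{n,3};\mathbb Z_2)$ is generated by the Stiefel--Whitney classes $\widetilde w_2,\widetilde w_3$ of the canonical bundle. They deduce that $\zcl_{\mathbb Z_2}(\widetilde G_{n,3})-\zcl(W_n)$ is $1$ or $2$, show that it is $1$ in certain ranges of $n$, and conjecture that it is always $1$. Their proofs use the Gr\"obner bases and the heights of $\widetilde w_2,\widetilde w_3$ found in \cite{CP}, separate reductions in seven ranges of $n$, and the degrees of the indecomposable classes found in \cite{BC}.

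Here we reprove the main theorem of \cite{CPR} (Theorem \ref{main}) using only the standard presentation of $W_n$ and Lucas' theorem. We then prove the conjectured equality for all $n\ge15$ (Theorem \ref{comparison}).

Our tool is an explicit family of linear functionals that spans the dual of $W_n$; in classical language, it is the Macaulay inverse system of the defining ideal. Each functional is supported on a chain of monomials indexed by powers of two. A sum of two powers of two determines its summands. Hence, when a tensor product of two such functionals is applied to a monomial in the two basic zero-divisors, at most two terms of the binomial expansion survive. Both the lower and the upper bounds are read off from these terms.

Several ingredients have precedents. Three of the chains occur in \cite[Lemmas 3.6, 3.14 and 3.27]{CPR}, as lists of the nonzero monomials in a chosen degree, and the products that realize our lower bounds are the ones found there. That the dual of $W_n$ needs at most two module generators follows from the work of Matszangosz and Wendt \cite{MW} (see also \cite{BC}), and the congruence (\ref{shift}) below is a form of their ascending relations. What we add is the closed formula for the whole dual space with its direct proof, the two-term criterion, and a symmetry argument in the last section.

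Section \ref{prel} contains the background and the description of the dual of $W_n$. We compute $\zcl(W_n)$ in Section \ref{secW} and pass to $\widetilde G_{n,3}$ in Section \ref{comp}. From now on all cohomology has coefficients in $\mathbb Z_2$, and they are dropped from the notation.

\section{Preliminaries}\label{prel}

\subsection{Background on the algebra $W_n$}

Let $S=\mathbb Z_2[w_2,w_3]$, with $w_i$ of degree $i$, and let $g_r$ be the component of degree $r$ of the power series
\[g=(1+w_2+w_3)^{-1}=1+w_2+w_3+w_2^2+\cdots.\]
For $n\ge3$ put $I_n=(g_{n-2},g_{n-1},g_n)\subset S$. For $n\ge6$, Borel's description of $H^*(G_{n,3})$ and the Gysin sequence of the double covering $\widetilde G_{n,3}\to G_{n,3}$ identify $W_n$ with the image of $H^*(G_{n,3})$ and give the standard presentation (see e.g.\ \cite{Fukaya})
\begin{equation}\label{presentation}
W_n\cong H^*(G_{n,3})/(w_1)\cong S/I_n,\qquad \widetilde w_i\leftrightarrow w_i.
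\end{equation}

We need a few known consequences of the definition of $g$. First, $g_{r+3}=w_2g_{r+1}+w_3g_r$ for $r\ge0$, and therefore
\begin{equation}\label{inclusions}
w_3I_n\subseteq I_{n+1}\subseteq I_n.
\end{equation}
Second, the odd-degree part of the identity $g=(1+w_2+w_3)g^2$ reads $g_{2r+3}=w_3g_r^2$. Starting from $g_1=0$ we obtain, as in \cite{Fukaya,Korbas},
\begin{equation}\label{vanishing}
g_{2^t-3}=0\qquad(t\ge2).
\end{equation}
Third,
\begin{equation}\label{shift}
w_3^kg_{r-2}\equiv w_2^kg_{r+k-2}\pmod{I_{r+k+1}}\qquad(r\ge3,\ k\ge0).
\end{equation}
This is trivial for $k=0$. To pass from $k$ to $k+1$, multiply by $w_3$, and use (\ref{inclusions}) and $w_3g_{r+k-2}+w_2g_{r+k-1}=g_{r+k+1}\in I_{r+k+2}$.

\subsection{The dual space of $W_n$}

The letters $e,e',f,f'$ will always denote powers of two, $1$ included. Binomial coefficients are taken modulo $2$, and $\binom Ni=0$ unless $0\le i\le N$. For integers $A$ and $m$, define a linear map $\varphi_{A,m}:S\to\mathbb Z_2$ by
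\[\varphi_{A,m}(w_2^iw_3^j)=1\quad\Longleftrightarrow\quad(i,j)=(A-1-3e,\ 2e-1-m)\ \mbox{ for some }e.\]
For example, $\varphi_{16,1}$ adds up the coefficients of $w_2^{12}$, $w_2^9w_3^2$ and $w_2^3w_3^6$. The functional $\varphi_{A,m}$ vanishes outside degree $2A-3m-5$, and
\begin{equation}\label{module}
\varphi_{A,m}(w_2^iw_3^jh)=\varphi_{A-i,m+j}(h)\qquad(h\in S).
\end{equation}

\begin{lemma}\label{telescope}
Let $q\ge4$ be a power of two. Then $\varphi_{q,1}$ vanishes on $I_{q-1}$, and $\varphi_{q,1}\big(w_2^{q/2-2}g_{q-4}\big)=1$.
\end{lemma}

\begin{proof}
We evaluate $\varphi_{q,1}$ on $w_2^iw_3^jg_r$ for $r\ge q-4$. We may assume that $2i+3j+r=2q-8$. Then $i+j\le q/2-2$, with equality only for $(i,j,r)=(q/2-2,0,q-4)$.

Write $[x^b]$ for the coefficient of $x^b$ in a Laurent series over $\mathbb Z_2$. Since $g=\sum_{a\ge0}w_2^a(1+w_3)^{-a-1}$, the coefficient of $w_2^aw_3^b$ in $g$ is $[x^b](1+x)^{-a-1}$. This holds for all integers $a,b$ with $a+b\ge0$. Indeed, both sides vanish if $b<0$, and also if $a<0$, because then $(1+x)^{-a-1}$ is a polynomial of degree less than $b$.

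The value we seek is the sum of these coefficients over
\[(a,b)=(q-1-3e-i,\ 2e-2-j),\qquad e=1,2,4,\ldots,q/4.\]
Here $a+b=q-3-e-i-j\ge0$ and $b<q$. As $(1+x)^q\equiv1\pmod{x^q}$, we get
\begin{align*}
\varphi_{q,1}(w_2^iw_3^jg_r)&=\sum_{e\le q/4}[x^{2e-2-j}](1+x)^{i+3e}\\
&=[x^{-2-j}]\,(1+x)^i\sum_{e\le q/4}\big(x^{-2e}+x^{-e}+1+x^e\big).
\end{align*}
The last sum telescopes to $x^{-q/2}$ plus terms with exponents at least $-1$, which do not contribute. So the value is $\binom{i}{q/2-2-j}$. This is $0$ if $i+j<q/2-2$, and $1$ if $i+j=q/2-2$.
\end{proof}

Let $q\ge4$ be a power of two and $q-1\le n\le2q-1$. We call $\varphi_{A,m}$ \emph{admissible} for $(q,n)$ if
\[(A\le q\ \mbox{ and }\ m\ge1)\qquad\mbox{or}\qquad(A\le2q\ \mbox{ and }\ m\ge2q-n).\]

\begin{proposition}\label{dual}
The common kernel of the functionals admissible for $(q,n)$ is $I_n$. Hence, for $n\ge6$, they span the dual space of $W_n$.
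\end{proposition}

\begin{proof}
Denote the common kernel by $J(q,n)$. By (\ref{module}) it is the homogeneous ideal consisting of all $h$ such that $\varphi_{q,1}$ kills the multiples of $h$ and $\varphi_{2q,1}$ kills the multiples of $w_3^{2q-1-n}h$. By (\ref{inclusions}), $I_n\subseteq I_{q-1}$ and $w_3^{2q-1-n}I_n\subseteq I_{2q-1}$. Thus Lemma \ref{telescope} gives $I_n\subseteq J(q,n)$.

We prove the reverse inclusion by induction. It holds for $(q,n)=(4,3)$, because $\varphi_{4,1}$ is the constant term and $I_3=(w_2,w_3)$. It passes from $(q,2q-1)$ to $(2q,2q-1)$, because $J(2q,2q-1)\subseteq J(q,2q-1)$. It remains to pass from $(q,n)$ to $(q,n+1)$ when $n\le2q-2$.

We have $J(q,n+1)\subseteq J(q,n)=I_n$. By (\ref{inclusions}), the quotient $I_n/I_{n+1}$ is spanned by the elements $w_2^lg_{n-2}$, $l\ge0$, which lie in distinct degrees. So it suffices to show that each of them is either in $I_{n+1}$ or outside $J(q,n+1)$. By (\ref{shift}) with $r=q-1$, and (\ref{vanishing}),
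\[w_2^{n-q+1}g_{n-2}\equiv w_3^{n-q+1}g_{q-3}=0\pmod{I_{n+1}}.\]
This settles $l>n-q$. If $0\le l\le n-q$, then (\ref{shift}) with $r=n$, and Lemma \ref{telescope}, give
\[\varphi_{2q,1}\big(w_2^{n-q}w_3^{2q-2-n}g_{n-2}\big)=\varphi_{2q,1}\big(w_2^{q-2}g_{2q-4}\big)=1,\]
so that $w_2^lg_{n-2}\notin J(q,n+1)$.
\end{proof}

The following consequence is needed only in Section \ref{comp}. It is known from the computation of the characteristic rank in \cite{PPR}; for the duality in its proof compare \cite[Section 2.3]{MW}. Recall that $G_{n,3}$ and $\widetilde G_{n,3}$ are closed connected manifolds of dimension $D=3n-9$.

\begin{corollary}\label{rank}
Let $n\ge6$, let $q$ be the power of two with $q-1\le n<2q-1$, and put $c=\min\{3n-2q-1,\,2q-4\}>0$. Then $W_n$ is zero in degrees greater than $D-c$, and $H^k(\widetilde G_{n,3})\subset W_n$ for $k<c$.
\end{corollary}

\begin{proof}
Admissible functionals vanish above degree $\max\{2q-8,\,3n-2q-5\}=D-c$, which proves the first claim. So, by (\ref{presentation}), multiplication by $w_1$ maps $H^{D-k-1}(G_{n,3})$ onto $H^{D-k}(G_{n,3})$ for $k<c$. By Poincar\'e duality it is injective on $H^k(G_{n,3})$. The Gysin sequence now shows that $H^k(G_{n,3})\to H^k(\widetilde G_{n,3})$ is onto.
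\end{proof}

\subsection{Background on zero-divisors}

For an element $a$ of a connected commutative graded $\mathbb Z_2$-algebra $A$, put $z(a)=a\otimes1+1\otimes a$. Let $X$ be a set of homogeneous generators of $A$ of positive degree. Modulo the elements $z(x)$, $x\in X$, we have $a\otimes b\equiv ab\otimes1$ for all $a,b\in A$. These elements therefore generate the ideal of zero-divisors, and $\zcl(A)$ is the greatest length of a nonzero product of them. In particular,
\[\zcl(W_n)=\max\big\{\beta+\gamma\mid z(\widetilde w_2)^\beta z(\widetilde w_3)^\gamma\ne0\big\}.\]

\section{The zero-divisor cup-length of $W_n$}\label{secW}

Our goal in this section is the following result, which is \cite[Theorem 3.2]{CPR}.

\begin{theorem}\label{main}
Let $q=2^t$, $t\ge4$, and $q-1\le n<2q-1$. Then
\[\zcl(W_n)=\begin{cases}
3q/2-4, & q-1\le n\le5q/4,\\
3q/2-3, & n=5q/4+1,\\
3q/2-2, & 5q/4+2\le n\le3q/2,\\
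2q+q/8-3, & n=3q/2+1,\\
2q+q/8-2, & 3q/2+2\le n\le13q/8,\\
2q+q/4-2, & 13q/8+1\le n\le7q/4,\\
3q-2^{s+1}-2, & 2q-2^{s+1}+1\le n\le2q-2^s\quad(1\le s\le t-3).
\end{cases}\]
\end{theorem}

We first turn the problem into one about binary digits. Fix $(q,n)$ as in Proposition \ref{dual}, with $n\ge6$, and put $d=2q-n$. The \emph{boxes of level $e$} are the following sets of pairs of nonnegative integers:
\begin{align*}
L_e&=\{(i,j)\mid i<q-3e,\ j<2e-1\},\\
M_e&=\{(i,j)\mid i<2q-3e,\ j<2e-d\}.
\end{align*}
They are chosen so that $(i,j)\in L_e\cup M_e$ exactly when $\varphi_{i+1+3e,\,2e-1-j}$ is admissible.

A \emph{splitting} of $(\beta,\gamma)$ is a decomposition
\[(\beta,\gamma)=(i,j)+(i',j')\qquad\mbox{with}\qquad\binom\beta i\binom\gamma j=1,\]
together with a box containing $(i,j)$ and a box containing $(i',j')$. We denote the levels of these boxes by $e$ and $e'$. The splitting is \emph{essential} if
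\begin{equation}\label{essential}
e=e'\qquad\mbox{or}\qquad\binom{\beta}{i-3(e'-e)}\binom{\gamma}{j+2(e'-e)}=0.
\end{equation}
Both notions are unaffected by interchanging the two parts.

\begin{lemma}\label{criterion}
The product $z(\widetilde w_2)^\beta z(\widetilde w_3)^\gamma$ is nonzero in $W_n\otimes W_n$ if and only if $(\beta,\gamma)$ has an essential splitting.
\end{lemma}

\begin{proof}
By Proposition \ref{dual}, the product is nonzero if and only if, for some admissible $\varphi$ and $\varphi'$, its image under $\varphi\otimes\varphi'$ is $1$. This image is
\[\sum_{i=0}^\beta\sum_{j=0}^\gamma\binom\beta i\binom\gamma j\varphi(w_2^iw_3^j)\,\varphi'(w_2^{\beta-i}w_3^{\gamma-j}).\]
A nonzero term of such a sum gives a splitting, and every splitting arises in this way. Fix a nonzero term, with parts $(i,j)$, $(i',j')$ and levels $e,e'$. The monomials on which $\varphi$ and $\varphi'$ are nonzero have, respectively, the exponents
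\[(i,j)+(f-e)(-3,2)\qquad\mbox{and}\qquad(i',j')+(f'-e')(-3,2).\]
These add up to $(\beta,\gamma)$ exactly when $f+f'=e+e'$. As all four numbers are powers of two, this means that $(f,f')$ is $(e,e')$ or $(e',e)$. So the sum is $1$ if $e=e'$, and otherwise it is $1$ plus the product of binomial coefficients in (\ref{essential}).
\end{proof}

By Lucas' theorem, the condition $\binom\beta i\binom\gamma j=1$ says that the binary additions $i+i'$ and $j+j'$ involve no carries. If $x+y$ involves no carries, $p$ is a power of two and $y<p$, then adding $y$ changes only digits of $x$ of value less than $p$. Consequently,
\begin{equation}\label{carry}
x<P\quad\Longleftrightarrow\quad x+y<P\qquad\mbox{for every multiple $P$ of $p$.}
\end{equation}
A nonempty box $L_e$ has $e\le q/4$, and so lies in $[0,q)\times[0,q/2)$. A nonempty box $M_e$ has $d/2<e\le q/2$, and so lies in $[0,2q)\times[0,q)$. By (\ref{carry}), every splitting satisfies
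\begin{equation}\label{rough}
\beta<2q\qquad\mbox{and}\qquad\gamma<q.
\end{equation}

We distinguish three ranges of $n$. The top range comes first, because its endpoint $n=2q-1$ is also the starting point for the next power of two.

\subsection{The case $7q/4<n\le2q-1$}

\begin{proposition}\label{top}
Let $q\ge8$ and $\sigma\le q/8$ be powers of two, and let $2q-2\sigma<n\le2q-\sigma$. Then $\zcl(W_n)=3q-2\sigma-2$.
\end{proposition}

\begin{proof}
Here $\sigma\le d<2\sigma$. The lower bound comes from the splitting
\[(2q-1,\ q-2\sigma-1)=(3q/2,\ 0)+(q/2-1,\ q-2\sigma-1),\]
with parts in $M_\sigma$ and $M_{q/2}$. It is essential because $j+2(e'-e)=q-2\sigma>\gamma$.

For the upper bound, take a splitting with $\beta+\gamma\ge3q-2\sigma-1$. We show that it is not essential. By (\ref{rough}), $\beta\ge2q-2\sigma>3q/2$ and $\gamma\ge q-2\sigma>q/2$. By (\ref{carry}), one of $j,j'$, say $j'$, is at least $q/2$. So the second box is $M_{q/2}$, whence $i'<q/2$ and $j'<q-\sigma$. Now (\ref{carry}) gives $i\ge3q/2$. So the first box is $M_e$ with $\sigma\le e\le q/8$.

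We claim that
\[2q-e\le\beta<2q\qquad\mbox{and}\qquad q-2e\le\gamma<q.\]
Only the first inequality for $e=\sigma$ needs an argument. In that case $j<2\sigma-d\le\sigma$ and $j'<q-\sigma$, so $\gamma<q-\sigma$ by (\ref{carry}), and hence $\beta\ge2q-\sigma$.

By the claim and Lucas' theorem, $\binom\beta x$ depends only on $x$ modulo $e$ for $0\le x<2q$, and $\binom\gamma y$ depends only on $y$ modulo $2e$ for $0\le y<q$. Since $e'=q/2$, the lower entries in (\ref{essential}) are $x=i-3q/2+3e$ and $y=j+q-2e$. They lie in these intervals, and $x\equiv i\pmod e$, $y\equiv j\pmod{2e}$. Thus $\binom\beta x\binom\gamma y=\binom\beta i\binom\gamma j=1$, while $e\ne e'$.
\end{proof}

\subsection{The case $q-1\le n\le3q/2$}

Put $k=n-q$. Since $d\ge q/2$, the only box $M_e$ that can be nonempty is
\[M_{q/2}=\{(i,j)\mid i<q/2,\ j<k\}.\]
All boxes therefore lie in $[0,q)\times[0,q/2)$, and by (\ref{carry}) every splitting satisfies
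\begin{equation}\label{rough2}
\beta<q\qquad\mbox{and}\qquad\gamma<q/2.
\end{equation}

\begin{proposition}\label{bottom}
Let $q\ge16$ and $-1\le k\le q/2$. Set $\varepsilon=0$, $1$ or $2$ according as $k\le q/4$, $k=q/4+1$ or $k\ge q/4+2$. Then $\zcl(W_{q+k})=3q/2-4+\varepsilon$.
\end{proposition}

\begin{proof}
The boxes $L_e$ do not depend on $n$, and for $n=q-1$ all other boxes are empty. So the largest value of $\beta+\gamma$ over essential splittings with two boxes of type $L$ is $\zcl(W_{q-1})$. This equals $3q/2-4$, by Proposition \ref{top} applied to $q/2$ and $\sigma=1$. In particular, the lower bound holds for $\varepsilon=0$. For $\varepsilon\in\{1,2\}$ we use the splitting
\[(q-1,\ q/2-3+\varepsilon)=(q/2,\ q/4-2)+(q/2-1,\ q/4-1+\varepsilon),\]
with parts in $L_{q/8}$ and $M_{q/2}$. It is essential because $i-3(e'-e)<0$.

For the upper bound it remains to consider splittings whose second box is $M_{q/2}$. If $i<q/2$, then $\beta<q/2$ by (\ref{carry}), and $\beta+\gamma<q$. If $i\ge q/2$, then the first box is $L_e$ with $e\le q/8$, so $\gamma\le(q/4-2)+(k-1)$. Together with (\ref{rough2}) this gives $\gamma\le q/2-3+\varepsilon$ and $\beta\le q-1$.
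\end{proof}

\subsection{The case $3q/2<n\le7q/4$}

Now put $k=n-3q/2$. Since $q/4\le d<q/2$, the nonempty boxes of type $M$ are
\[M_{q/4}=\{(i,j)\mid i<5q/4,\ j<k\},\qquad M_{q/2}=\{(i,j)\mid i<q/2,\ j<q/2+k\}.\]

\begin{proposition}\label{middle}
Let $q\ge16$ and $1\le k\le q/4$. Set $\kappa=q/8-1$, $q/8$ or $q/4$ according as $k=1$, $2\le k\le q/8$ or $k>q/8$. Then $\zcl(W_{3q/2+k})=2q+\kappa-2$.
\end{proposition}

\begin{proof}
For the lower bound we use a splitting
\[(2q-1,\ \kappa-1)=(5q/4-1,\ j)+(3q/4,\ j')\]
whose first box is $M_{q/4}$. If $k>q/8$, take $j=q/8$, $j'=q/8-1$ and the second box $M_{q/4}$; then $e=e'$. If $k\le q/8$, take $j=\min\{k-1,1\}$, $j'=q/8-2$ and the second box $L_{q/16}$; then $j+2(e'-e)<0$. In both cases the splitting is essential.

For the upper bound, let $p=1$ if $k=1$, and $p=\kappa$ otherwise. Thus $p$ is a power of two with $k\le p\le\kappa$. Consider any splitting. If $\beta<q$, then $\beta+\gamma\le2q-2$ by (\ref{rough}). Otherwise, by (\ref{carry}) and (\ref{rough}), we may assume that $i\ge q>i'$. The first box is then $M_{q/4}$, so $i-q<q/4$ and $j<p$. We apply (\ref{carry}) to the sums $\beta-q=i'+(i-q)$ and $\gamma=j'+j$.
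\begin{itemize}
\item If $i'<q/2$, then $\beta<3q/2$. In every box $j'<q/2+p$, so $\gamma<q/2+p$.
\item If $q/2\le i'<3q/4$, then $\beta<7q/4$. The second box is $M_{q/4}$ or $L_{e'}$ with $e'\le q/8$. So $j'<q/4$, and $\gamma<q/4$.
\item If $i'\ge3q/4$, the second box is $M_{q/4}$ or $L_{e'}$ with $e'\le q/16$. So $j'<\kappa$, and $\gamma<\kappa$, while $\beta<2q$.
\end{itemize}
In each case $\beta+\gamma\le2q+\kappa-2$.
\end{proof}

Propositions \ref{bottom}, \ref{middle} and \ref{top} give, in this order, the first three lines, the next three lines and the last line of Theorem \ref{main}. \qed

\section{Comparison between $\zcl(\widetilde G_{n,3})$ and $\zcl(W_n)$}\label{comp}

The lower bound in the next theorem is \cite[Proposition 4.1]{CPR}, and we include a condensed form of its proof. The upper bound ends with a degree count modelled on \cite[Proposition 4.2]{CPR}. The new step is to exploit the symmetry of $\widetilde G_{n,3}\times\widetilde G_{n,3}$, which brings one more class outside $W_n$ into that count.

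\begin{theorem}\label{comparison}
For all $n\ge15$ we have $\zcl(\widetilde G_{n,3})=1+\zcl(W_n)$.
\end{theorem}

\begin{proof}
Put $H=H^*(\widetilde G_{n,3})$ and $\ell=\zcl(W_n)$, and let $q\ge16$, $c$ and $D$ be as in Corollary \ref{rank}. By Poincar\'e duality, for each nonzero homogeneous $\xi\in H\otimes H$ there are homogeneous $x,y\in H$ such that
\begin{equation}\label{pd}
0\ne\xi\cdot(x\otimes y)\in H^D\otimes H^D\cong\mathbb Z_2.
\end{equation}

Apply this first to a nonzero product $\xi=z(\widetilde w_2)^\beta z(\widetilde w_3)^\gamma$ of length $\ell$. Since $W_n$ is zero in degree $D$, we have $\xi\cdot(1\otimes xy)=0$. Hence $\xi\,z(x)(1\otimes y)=\xi\cdot(x\otimes y)\ne0$, and $\zcl(H)\ge\ell+1$.

Now suppose that $\zcl(H)\ge\ell+2$. Among all nonzero products
\[\xi=z(\widetilde w_2)^\beta z(\widetilde w_3)^\gamma z(h_1)\cdots z(h_r),\qquad\beta+\gamma+r=\ell+2,\]
with homogeneous $h_i\in H$, choose one with $r$ minimal. Then $r\ge2$, as $\beta+\gamma\le\ell$. Let $\xi_i$ be the product with the factor $z(h_i)$ omitted. By minimality, $\xi_i$ is annihilated by $z(\widetilde w_2)$ and $z(\widetilde w_3)$, and hence by every zero-divisor of $W_n$. In particular $h_i\notin W_n$, so its degree $|h_i|$ is at least $c$.

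Choose $x,y$ as in (\ref{pd}). The automorphism of $H\otimes H$ that interchanges the factors fixes $\xi_1$ and is the identity on $H^D\otimes H^D$. Therefore $\xi_1(1\otimes h_1)(x\otimes y)=\xi_1(h_1\otimes1)(y\otimes x)$, and
\[0\ne\xi\cdot(x\otimes y)=\xi_1(h_1\otimes1)(x\otimes y+y\otimes x).\]
If $x$ and $y$ were both in $W_n$, the last factor would be a zero-divisor of $W_n$ and would annihilate $\xi_1$. So one of them has degree at least $c$. Comparing degrees in (\ref{pd}), and using $r\ge2$ and $c\ge3$, we find
\begin{equation}\label{count}
\begin{aligned}
6n-18&\ge2\beta+3\gamma+(r+1)c\\
&=3\ell+3c-\beta+(r-2)(c-3)\ge3\ell+3c-\beta.
\end{aligned}
\end{equation}

If $n\le3q/2$, then $c\ge2n-q-4$ by its definition, $\ell\ge3q/2-4$ by Theorem \ref{main}, and $\beta\le q-1$ by (\ref{rough2}). Thus
\[3\ell+3c-\beta\ge6n+q/2-23.\]
If $n>3q/2$, then $c=2q-4$, and $\beta\le2q-1$ by (\ref{rough}). Moreover $\ell\ge2n-5q/4-2$, as one sees at the right endpoints of the last four ranges in Theorem \ref{main}. Thus
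\[3\ell+3c-\beta\ge6n+q/4-17.\]
Since $q\ge16$, both estimates contradict (\ref{count}).
\end{proof}

\begin{remark}
The equality of Theorem \ref{comparison} was conjectured for all $n\ge6$ in \cite[Conjecture 4.3]{CPR}, and verified there by computer for $n\le100$. That verification covers the nine values $6\le n\le14$ not treated here, so the conjecture holds in full.
\end{remark}

Table \ref{results} collects what Theorems \ref{main} and \ref{comparison} give in combination with (\ref{farber}). The bounds for topological complexity are those of \cite{CPR}. By Theorem \ref{comparison}, they are the best that (\ref{farber}) can give with $\mathbb Z_2$ coefficients.

\begin{table}[ht]
\footnotesize
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$n$ & $\zcl(\widetilde G_{n,3})$ & $\mathrm{TC}(\widetilde G_{n,3})$\\
\hline\hline
$q-1\le n\le5q/4$ & $3q/2-3$ & $\ge3q/2-2$\\
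$n=5q/4+1$ & $3q/2-2$ & $\ge3q/2-1$\\
$5q/4+2\le n\le3q/2$ & $3q/2-1$ & $\ge3q/2$\\
$n=3q/2+1$ & $17q/8-2$ & $\ge17q/8-1$\\
$3q/2+2\le n\le13q/8$ & $17q/8-1$ & $\ge17q/8$\\
$13q/8+1\le n\le7q/4$ & $9q/4-1$ & $\ge9q/4$\\
$2q-2^{s+1}+1\le n\le2q-2^s$ & $3q-2^{s+1}-1$ & $\ge3q-2^{s+1}$\\
\hline
\end{tabular}
\medskip
\caption{Here $q=2^t$, $t\ge4$ and $1\le s\le t-3$.}
\label{results}
\end{table}

\end{document}
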